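# Simply connected surfaces of general type with $p_g=0$ in positive characteristic: beyond $K^2=4$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p$. We write $q=h^1(\mathcal O)$ and $\Theta$ for the tangent sheaf. Over $k$, *simply connected* means that the étale fundamental group is trivial.

**Previous results.** Simply connected minimal complex surfaces of general type with $p_g=0$ were constructed by Barlow [Ba] for $K^2=1$, by Lee and Park [LP] for $K^2=2$, and by Park, Park and Shin [PPS] for $K^2=3,4$. Szabó [Sz] recently found further examples with $K^2=4$.

In positive characteristic, Lang [La] constructed examples with $K^2=1$ for $p=5$. Ekedahl [Ek] constructed examples with $1\le K^2\le 9$ for $p=2$. (Both results are quoted from the introduction of [LN].)

Lee and Nakayama [LN] treated all characteristics. Their Main Theorem gives simply connected minimal surfaces of general type with $p_g=q=h^2(\Theta)=0$ and any $1\le K^2\le4$, except for $(p,K^2)=(2,4)$. Their canonical divisor can be taken ample except for $(2,1)$, $(2,2)$ and $(2,4)$. They pose the exceptional cases as an open problem.

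To my knowledge, no simply connected example with $K^2>4$ was known in any characteristic other than $2$.

**New results.** The first theorem passes this bound in three odd characteristics.

> **Theorem 1.** Let
> $$(p,K^2)\in\{(3,6),\ (3,8),\ (5,5),\ (5,8),\ (7,6)\}.$$
> Over every algebraically closed field of characteristic $p$ there is a simply connected minimal surface $S$ of general type with $p_g=q=0$ and $K_S^2=K^2$. For $(p,K^2)=(3,8)$, one can take $K_S$ ample and $S$ universally homeomorphic to $\mathbb P^1\times\mathbb P^1$.

In particular, simply connected fake quadrics exist in characteristics $3$ and $5$. The second theorem solves the problem of Lee and Nakayama.

> **Theorem 2.** For every algebraically closed field $k$ and every $1\le K^2\le 4$, there is a simply connected smooth projective surface $S$ over $k$ with $K_S$ ample, $K_S^2=K^2$, and $p_g=q=h^2(\Theta_S)=0$.

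The new cases of Theorem 2 are $(2,4)$ and the ampleness for $(2,1)$ and $(2,2)$. Theorem 1 does not assert that $H^2(\Theta_S)=0$ or that $S$ lifts to characteristic zero.

**Methods and credit.** For Theorem 1 we take an inseparable cover, with trivial canonical class, of a del Pezzo surface, and divide it by a second foliation. As I recall it, this is the idea behind Ekedahl's examples. The covers for $p=3$ and $p=5$ are K3 surfaces of the kind studied in [SZ] and [PS]. Theorem 2 applies the method of [LP] and [LN] to different configurations of curves. The two proofs, and their notation, are independent.

## 2. Proof of Theorem 1

### 2.1. Three nilpotent derivations

For $p=3,5,7$ we define a graded ring $A$, a derivation $\delta$ of degree $1$, and an element $f_0\in A_p$. Put $W=\operatorname{Proj}A$.

**Case $p=3$.** Let $A=k[u_1,\dots,u_5]/(\sum u_i,\sum u_i^2)$ with $\deg u_i=1$, and set
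$$\delta u_i=u_i^2,\qquad f_0=(u_1-u_2)(u_3-u_4)u_5 .$$
The derivation is well defined because $\delta\sum u_i=\sum u_i^2$ and $\delta\sum u_i^2=2(\sum u_i)^3$. Here $W$ is a smooth quadric, and $K_W^2=8$.

**Case $p=5$.** Let $A=k[x,y,z]$ with degrees $(1,1,2)$, and set
$$\delta x=z,\quad \delta y=xy,\quad \delta z=x^3+y^3-xz,\qquad f_0=y(2z^2+x^2z-x^4+xy^3).$$
Here $W=\mathbb P(1,1,2)$ has one $\mathsf A_1$ point, and $K_W^2=8$.

**Case $p=7$.** Let $A=k[x,y,z]$ with degrees $(1,2,3)$, and set
$$\delta x=y,\quad\delta y=z,\quad\delta z=y^2+4x^2y+2x^4,$$
$$f_0=3xz^2+2y^2z+5xy^3+2x^3y^2+2x^5y+2x^7 .$$
Here $W=\mathbb P(1,2,3)$ has singularities $\mathsf A_1+\mathsf A_2$, and $K_W^2=6$.

In each case $U=\operatorname{Spec}A\setminus\{0\}$ is a smooth threefold with a nowhere vanishing $3$-form $\Omega$ of degree $p-1$. Thus $-K_W\sim\mathcal O_W(p-1)$.

The group $\mathbb G_m$ acts freely on $U$ except over the singular points of $W$. Over an $\mathsf A_{n-1}$ point the stabilizer is $\mu_n$, and $n$ divides $p-1$. So the Euler vector field $E$ vanishes nowhere on $U$. Put
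$$\mathrm{Crit}=\{P\in U:\ \delta_P=E_P\}.$$

**Lemma 2.1.**

1. We have $\delta^p=0$ and $\delta f_0=0$, and $f_0$ is not a $p$-th power.
2. The field $\delta$ vanishes nowhere on $U$, and $\mathrm{Crit}$ is finite. The fields $\delta$ and $E$ are dependent exactly on the orbits of points of $\mathrm{Crit}$. These orbits are free.
3. The form $df_0$ is a nonzero constant multiple of $\iota_E\iota_\delta\Omega$, and $L_\delta\Omega=0$.

*Proof.* (1) For $p=3$ we have $\delta^2u_i=2u_i^3$, so $\delta^3=0$. Since $\delta(u_i-u_j)=(u_i+u_j)(u_i-u_j)$, we get $\delta f_0=(\sum u_i)f_0=0$. Also $f_0$ vanishes to order one along the conic $u_5=0$.

For $p=5$, differentiation gives
$$\delta^2y=y(z+x^2),\qquad \delta^3y=y(2xz+2x^3+y^3),\qquad \delta^4y=f_0,\qquad \delta f_0=0,$$
$$\delta^3x=-z^2-x^2z-x^4+2xy^3,\qquad \delta^4x=-x^5 .$$

For $p=7$, it gives
$$\delta^4x=2yz+xy^2+4x^2z+x^3y,$$
$$\delta^5x=2z^2+3xyz+x^3z+3y^3+x^2y^2+6x^4y+x^6,\qquad \delta^6x=f_0,\qquad\delta f_0=0 .$$
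In both cases the derivation $\delta^p$ kills the generators, and $f_0$ is visibly not a $p$-th power.

(2) The formulas show that $\delta$ vanishes only at the origin. The set $\mathrm{Crit}$ is as follows.

- For $p=3$: the ten permutations of $(1,1,1,0,0)$.
- For $p=5$: the points $(2,0,2)$, $(-1,0,-1)$, and $(1,y,1)$ with $y^3=2$.
- For $p=7$: the points $(x,x,2x)$ with $2x^3+4x^2+x+1=0$.

If $\delta_P=\lambda E_P$, then $\lambda\ne0$ and $\delta_{tP}=t\lambda E_{tP}$ for $t\in\mathbb G_m$. This gives the remaining assertions.

(3) The forms $df_0\neq 0$ and $\alpha=\iota_E\iota_\delta\Omega$ both have degree $p$ and annihilate $E$ and $\delta$. By (2), $\alpha$ vanishes only in codimension two. So $df_0/\alpha$ is a regular function of degree zero, hence a constant.

Since $\iota_\delta\Omega$ has degree $p$, we have $L_E\iota_\delta\Omega=0$. Cartan's formula gives $0=d\alpha=-\iota_EL_\delta\Omega$, so $L_\delta\Omega=0$. ∎

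For $p=3,5$ we single out a point $P_0\in\mathrm{Crit}$ and compute the linear part of $\delta-E$ there.

For $p=3$, take $P_0=(1,1,1,0,0)$. The linear part is $\operatorname{diag}(1,1,1,-1,-1)$ restricted to $\{v_1+v_2+v_3=v_4+v_5=0\}$. Its eigenvalues are $1,1,-1$.

For $p=5$, take $P_0=(1,3,1)$. The linear part is
$$\begin{pmatrix}-1&0&1\\3&0&0\\2&2&2\end{pmatrix},$$
with eigenvalues $1,2,-2$.

The direction $E_{P_0}$ has eigenvalue $1$. So the eigenvalues on the tangent plane of $W$ are
$$\pm\kappa,\qquad\text{where }\kappa=1\text{ for }p=3\text{ and }\kappa=2\text{ for }p=5. \tag{2.1}$$

### 2.2. Choice of the cover

We use elements $f=f_0+u^p$ with $u\in A_1$, so that $\delta f=0$ and $df=df_0$. Consider the following conditions.

- **(I)** The map $A_1\oplus k\to A_p$, $(a,c)\mapsto\delta^{p-1}a+cf$, is injective.
- **(II)** $f(P)\notin\{0,1\}$ for all $P\in\mathrm{Crit}$.
- **(II′)** $f(P_0)=0$; $f(P)\notin\{0,1\}$ for all other $P\in\mathrm{Crit}$; and the curve $\{f=0\}\subset W$ is irreducible.

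**Lemma 2.2.** For $p=3,5,7$, some $f$ satisfies (I) and (II). For $p=3,5$, some $f$ satisfies (I) and (II′).

*Proof.* A general $u$ gives (II), because every point of $\mathrm{Crit}$ has a nonzero coordinate of degree one.

For $p=3$, the map $\delta^2$ sends $A_1$ injectively into the cubes, so (I) always holds. For $p=5$, it holds whenever $y^5$ occurs in $f$. For $p=7$, it holds whenever $u\ne0$.

For (II′) with $p=3$, take $u$ general subject to $f(P_0)=0$. The points of $\mathrm{Crit}$ are pairwise non-proportional, so the conditions on the values hold. By Lemma 2.1(3) and (2.1), the curve $f=0$ has exactly one singular point, an ordinary node. It has bidegree $(3,3)$, and two complementary parts of a reducible curve of this bidegree have intersection number at least $3$. So it is irreducible.

For $p=5$, take $f=f_0-2x^5+b(y-3x)^5$ with $b$ general. We have $f_0(P_0)=2$, and $y-3x$ vanishes at no other point of $\mathrm{Crit}$. As a polynomial in $z$, $f$ has leading coefficient $2y$, middle coefficient $x^2y$, and constant term prime to $y$. It is irreducible by Eisenstein's criterion applied to the reversed polynomial. ∎

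### 2.3. The quotient surface

Fix $f$ as in Lemma 2.2. Give a new variable $w$ degree $1$, and put
$$R=A[w]/(w^p-f),\qquad D=\delta+w^2\partial_w,$$
$$Y=\operatorname{Proj}R,\qquad X=\operatorname{Proj}R^D,$$
where $R^D=\ker D$. The surface $S$ of Theorem 1 will be the minimal resolution of $X$.

Let $V=\operatorname{Spec}R\setminus\{0\}\subset U\times\mathbb A^1$. It is a hypersurface, smooth outside the finitely many orbits over $\mathrm{Crit}$. Since $R$ is Cohen–Macaulay, $R$ and $R^D$ are normal.

We have $D^p=0$, and $D$ vanishes nowhere on $U\times\mathbb A^1$. So $D$ defines a free action of $\alpha_p$, and
$$\rho:V\to Q:=\operatorname{Spec}R^D\setminus\{0\}$$
is an $\alpha_p$-torsor. The maps $\pi:Y\to W$ and $g:Y\to X$ are finite universal homeomorphisms. We use them to identify the points of $X$ and $W$.

In case (II′), let $x_0\in X$ be the point corresponding to $P_0$, and let $Q^\circ\subset Q$ be the complement of the orbit over $x_0$. In case (II), let $Q^\circ=Q$.

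**Lemma 2.3.** The threefold $Q^\circ$ is smooth. Its scheme-theoretic $\mathbb G_m$-stabilizers are the same as those at the corresponding points of $U$.

*Proof.* Put $F=w^p-f$. Then $Q$ is the hypersurface $F=0$ in the smooth fourfold $(U\times\mathbb A^1)/\alpha_p$. Away from the orbits over $\mathrm{Crit}$, the threefold $V$ is smooth, hence so is $Q$. There the fields $D$ and $E$ are independent.

Now take $(P,c)\in V$ with $P\in\mathrm{Crit}$ and $c^p=f(P)\notin\{0,1\}$. At this point
$$D-E=(c^2-c)\partial_w\neq0,$$
so $D$ and $E$ are again independent.

Consider the smooth $D$-stable surface $\Sigma=(\mathbb G_m\cdot P)\times\mathbb A^1$, with coordinates $(\tau,w)$. On it,
$$D=\tau^2\partial_\tau+w^2\partial_w,\qquad F=t^p\quad\text{with }t=w-c\tau .$$
At our point $Dt=c^2-c\ne0$, so locally $\mathcal O_\Sigma=\mathcal O_\Sigma^D[T]/(T^p-F)$. As $\Sigma$ is smooth, $F$ is not in the square of the maximal ideal of $\mathcal O_\Sigma^D$. Therefore it is not in the square of the maximal ideal of $(U\times\mathbb A^1)/\alpha_p$ either. So $Q$ is smooth at $\rho(P,c)$.

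The kernel of $d\rho$ is spanned by $D$. Hence the Euler field vanishes nowhere on $Q^\circ$, and the stabilizers are reduced. They agree with those on $U$ because $U\leftarrow V\to Q$ are equivariant bijections. ∎

**Lemma 2.4.**

1. Away from $x_0$, the surfaces $X$ and $W$ have the same singularities.
2. The maps $g$ and $\pi$ have degree $p$, and $g^*K_X\sim\mathcal O_Y(p-1)\sim\pi^*(-K_W)$.
3. $H^0(X,K_X)=0$.

*Proof.* We first compare the canonical sheaves of $Q$ and $V$.

Locally on the smooth locus of $V$, choose $t$ with $Dt=1$. Then $\mathcal O_V=\mathcal O_Q[t]/(t^p-a)$, where $a$ is part of a system of étale coordinates $(a,y_1,y_2)$ on $Q$. Define
$$\rho^*\omega_Q\xrightarrow{\ \sim\ }\omega_V,\qquad da\wedge dy_1\wedge dy_2\longmapsto dt\wedge dy_1\wedge dy_2 . \tag{2.2}$$

This does not depend on the choices. Replacing $t$ by $t+b$ with $b\in\mathcal O_Q$ replaces $a$ by $a+b^p$ and changes neither side. Changing the $y_i$ multiplies both sides by the same Jacobian determinant.

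So (2.2) is globally defined on the smooth locus, and it extends over $Q^\circ$ by normality. It identifies $\omega_Q$ with the forms killed by $L_D$. It raises degrees by $p-1$, because $t$ scales with weight $-1$ and $a$ with weight $-p$.

The sheaf $\omega_V$ is generated by
$$\Omega_V=\operatorname{Res}\frac{\Omega\wedge dw}{w^p-f},$$
which has degree $0$. Thus $\rho^*\omega_Q$ has a generator of degree $-(p-1)$. Also, Lemma 2.1(3) gives $L_D\Omega_V=2w\,\Omega_V$.

(1) By Lemma 2.3, $Q^\circ/\mathbb G_m$ is smooth at the images of free orbits. A nontrivial stabilizer $\mu_n$ acts on a transversal slice with an isolated fixed point. Since $n\mid p-1$, it acts trivially on the fibre of $\omega_Q$, so it acts on the slice with determinant one. The singularity is therefore $\mathsf A_{n-1}$.

(2) Outside finitely many points, $Q\to X$ and $V\to Y$ are $\mathbb G_m$-torsors. Hence $\deg g=\deg\rho=p$, and there $\omega_Q$ is equivariantly the pullback of $\omega_X$. The formula follows from (2.2).

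(3) By the same identification,
$$H^0(X,K_X)\cong\{s\in R_{p-1}:\ Ds+2ws=0\}.$$
Write $s=\sum_{i=0}^{p-1}s_iw^i$ with $s_i\in A_{p-1-i}$. The equation implies
$$\delta s_0+s_{p-1}f=0,\qquad \delta s_i+(i+1)s_{i-1}=0\quad(1\le i\le p-2).$$
The second set of equations expresses $s_{p-3},\dots,s_0$ as nonzero multiples of $\delta s_{p-2},\dots,\delta^{p-2}s_{p-2}$. The first then becomes
$$c\,\delta^{p-1}s_{p-2}+s_{p-1}f=0$$
with $c\ne0$. By (I), $s_{p-2}=s_{p-1}=0$, so $s=0$. ∎

### 2.4. The additional singular point

**Lemma 2.5.** In case (II′), the point $x_0$ is a toric singularity. Its resolution chain is $[5,2]$ for $p=3$ and $[3,5,2]$ for $p=5$. The reduced curve $C=g(\{w=0\})$ is formally the toric boundary at $x_0$.

*Proof.* We linearize the vector field, following [RS]. Choose $\tau\in A_1$ with $\tau(P_0)=1$, and put $v=w/\tau$, $\varphi=f/\tau^p$ and $\partial=\tau^{-1}D$. Then
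$$\widehat{\mathcal O}_{X,x_0}=\big(\widehat{\mathcal O}_{W}[[v]]/(v^p-\varphi)\big)^{\partial},\qquad \partial v=v^2-(\delta\tau/\tau^2)\,v .$$
By (2.1), the linear part of $\partial$ has eigenvalues $\kappa,-\kappa,-1$.

Hochschild's formula gives $\partial^p=h\partial$ with $h\in\mathcal O_W$. Comparing linear parts shows that $h(P_0)=1$. Also $\partial h=0$, because $\partial$ commutes with $\partial^p$.

Hence $\theta=h^{-1/(p-1)}\partial$ satisfies $\theta^p=\theta$. It defines a $\mathbb Z/p$-grading of $\widehat{\mathcal O}_W[[v]]$ that preserves $\widehat{\mathcal O}_W$ and the ideal $(v)$.

Choose coordinates $\xi,\eta$ on $W$ of weights $\kappa,-\kappa$. The function $\varphi$ has weight zero, and its quadratic part is nondegenerate by Lemma 2.1(3). So we may assume $\varphi\equiv\xi\eta$ modulo cubic terms.

Write $\varphi=\xi\eta+\xi\alpha+\eta\beta$, where $\alpha,\beta$ have weights $-\kappa,\kappa$ and order at least two. Replace $(\xi,\eta)$ by $(\xi+\beta,\eta+\alpha)$. Iterating this gives $\varphi=\xi\eta$.

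Let $v'$ be a generator of $(v)$ of weight $-1$. Absorbing the $p$-th power of a unit into $\xi$, we obtain the equation $v'^p=\xi\eta$.

Write $\xi=s^p$, $\eta=t^p$, $v'=st$. The weight zero subring is topologically spanned by the monomials $s^it^j$ with
$$i+(pa-1)j\equiv0\pmod{p^2},\qquad a\equiv-\kappa^{-1}\pmod p .$$
This is the toric singularity $\frac19(1,5)$ for $p=3$ and $\frac1{25}(1,9)$ for $p=5$. The curve $C$ is given by $st=0$. ∎

### 2.5. Completion of the proof

Let $\nu:S\to X$ and $\widetilde W\to W$ be the minimal resolutions. In case (II) put $\ell=0$. In case (II′) let $\ell$ be the length of the chain over $x_0$.

**Invariants.** By Lemma 2.4(2), $K_X$ is ample and $K_X^2=K_W^2$. In case (II′), denote the chain over $x_0$ by $\Gamma_1,\dots,\Gamma_\ell$. Adjunction gives
$$K_S\equiv\nu^*K_X-\sum_i\Big(1-\frac{r_i}{p}\Big)\Gamma_i,$$
where $(r_i)=(1,2)$ for $[5,2]$ and $(r_i)=(2,1,3)$ for $[3,5,2]$. In all cases this yields $K_S^2=K_{\widetilde W}^2-\ell$.

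The étale Euler number is invariant under universal homeomorphisms, so $e(S)=e(\widetilde W)+\ell$. Noether's formula now gives $\chi(\mathcal O_S)=\chi(\mathcal O_{\widetilde W})=1$. Lemma 2.4(3) gives $p_g(S)=0$, and therefore $q(S)=0$.

**Minimality.** In case (II), $K_S=\nu^*K_X$ is nef and big.

In case (II′), the divisor $\{w=0\}\subset V$ is reduced and $D$-stable, so it descends along $\rho$. Thus $g^*C\sim\mathcal O_Y(1)$ and $K_X\equiv(p-1)C$.

The strict transform $\widetilde C$ is irreducible by (II′). By Lemma 2.5 it meets each end of the chain once and no other $\Gamma_i$. The surface $X$ may also have an $\mathsf A_1$ point, whose exceptional curve we call $N$. Then
$$\nu^*C=\widetilde C+\sum_i\frac{r_i}{p}\Gamma_i+mN\qquad\text{with }m\ge0,$$
and so
$$K_S\equiv(p-1)\widetilde C+\sum_i(r_i-1)\Gamma_i+(p-1)mN .$$
This divisor is effective. We have $K_S\cdot\Gamma_i\ge0$ and $K_S\cdot N=0$. Since $r_1+r_\ell=p$, we also have
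$$K_S\cdot\widetilde C=K_X\cdot C-1=\frac{8}{p-1}-1>0 .$$
So $K_S$ is nef. As $K_S^2>0$, the surface $S$ is minimal of general type.

**Fundamental group.** A finite étale cover is trivial on a chain of smooth rational curves. By the theorem on formal functions, it descends under the contraction of that chain. Together with invariance under universal homeomorphisms, this gives
$$\pi_1(S)=\pi_1(X)=\pi_1(Y)=\pi_1(W)=\pi_1(\widetilde W)=1,$$
because $\widetilde W$ is rational.

Case (II) gives $(p,K^2)=(3,8),(5,8),(7,6)$, and case (II′) gives $(3,6),(5,5)$. For $(3,8)$ the surface $S=X$ is smooth with $K_S$ ample. The inclusion $A^p\subset R^D$ then gives a finite universal homeomorphism $S\to\mathbb P^1\times\mathbb P^1$. This proves Theorem 1. ∎

## 3. Proof of Theorem 2

The cases $K^2=3$, $p=5$ and $p=0$ are contained in the Main Theorem of [LN]. We treat $K^2=1,2,4$ for every prime $p\ne5$.

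### 3.1. The smoothing criterion

A *T-chain* is a chain of smooth rational curves with self-intersections $-b_1,\dots,-b_l\le-2$ whose continued fraction is
$$[b_1,\dots,b_l]=\frac{dn^2}{dna-1},\qquad 0<a<n,\quad \gcd(a,n)=1.$$

Let $D$ be a disjoint union of T-chains on a smooth projective rational surface $M$. By [Ar], there is a contraction $\mu:M\to X$ of $D$ onto a projective surface with rational singularities. We use the following results of [LN].

**(LN1)** [Theorem 2.6, Corollary 2.12, Lemma 3.5, Corollary 3.7.1]. The singularities of $X$ are toric, and
$$H^2(X,\Theta_X)\cong H^2(M,\Theta_M(-\log D)),\qquad K_X^2=K_M^2+\sum_{\text{chains}}(l-d+1).$$

**(LN2)** [Proposition 6.9, Theorems 5.2 and 5.4, Corollary 5.5, Remark 5.5.1, Lemma 6.10]. Suppose that $K_X$ is ample and $H^2(X,\Theta_X)=0$. Suppose that $M$ and the components of $D$ lift to a smooth projective family over the Witt ring $\Lambda$ of $k$. Then $\mu$ lifts to a contraction $M_\Lambda\to X_\Lambda$. Assume in addition:

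- Over an affine neighbourhood of each singular point, the lifted chain extends at both ends by relative Cartier divisors, each meeting only its end curve, transversally in one section. This is condition $C(n,q)'$ of [LN].
- For a complex model $(M_{\mathbb C},D_{\mathbb C})$ of the generic fibre, $M_{\mathbb C}\setminus D_{\mathbb C}$ is topologically simply connected.

Then $X$ deforms to a simply connected smooth surface $S$ with $K_S$ ample, $K_S^2=K_X^2$, and $p_g=q=h^2(\Theta_S)=0$.

### 3.2. The configurations

Let $Y$ be the rational elliptic surface
$$y^2+(1-t)xy-ty=x^3-tx^2 .$$
Its discriminant is $t^5(t^2-11t-1)$, and $c_4=t^4-12t^3+14t^2+12t+1$. For $p\neq5$ it therefore has two fibres of type $\mathrm I_5$ and two of type $\mathrm I_1$. Number the components of the $\mathrm I_5$ fibres cyclically as $A_i$ and $B_i$, with $i\in\mathbb Z/5$, so that the zero section $O$ meets $A_0$ and $B_0$.

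The section $(0,0)$ has order $5$. Suppose a nonzero multiple $P$ of it meets $A_i$ and $B_j$, with $0\le i,j\le 4$. Shioda's height formula [Sh] reads
$$2+2(P\cdot O)=\frac{i(5-i)+j(5-j)}5 .$$
This forces $P\cdot O=0$, $i\ne 0$ and $j\equiv\pm2i$. After choosing orientations, we obtain disjoint $(-1)$-curves $S_1,S_2,S_3$, which are sections, such that
$$S_1\text{ meets }A_1,B_2;\qquad S_2\text{ meets }A_2,B_4;\qquad S_3\text{ meets }A_3,B_1 .$$

Let $Z\to Y$ be the blow-up of the nodes of the $\mathrm I_1$ fibres $\bar F$ and $\bar G$. Let $F,G$ be their strict transforms and $J,J'$ the corresponding exceptional curves. Then
$$F^2=G^2=-4,\qquad K_Z^2=-2,\qquad K_Z\sim-F-J+J',\qquad -2K_Z\sim F+G .$$
The curve $J$ meets $F$ transversally in two points. Each $S_i$ meets each of $F$ and $G$ once.

Define $\phi:M\to Z$ by blowing up the following intersection points, where $JF$ means just one of the two points of $J\cap F$.

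| $K^2$ | Points blown up |
|---|---|
| 1 | $JF,\ S_2F,\ S_3F,\ S_1G,\ S_3G,\ A_0A_4$ |
| 2 | $JF,\ S_1F,\ S_3F,\ S_1G,\ S_2G,\ S_1B_2,\ B_2B_3,\ (S_3G)^*$ |
| 4 | $S_2F,\ S_1G,\ S_2G,\ S_1B_2,\ S_3A_3,\ A_1A_2,\ (S_3G)^*$ |

The symbol $(S_3G)^*$ means four blow-ups. First blow up $S_3\cap G$, and then three times blow up the intersection of $S_3$ with the newest exceptional curve. This inserts a chain $G,T_1,T_2,T_3,T_4,S_3$ with $T_1^2=T_2^2=T_3^2=-2$ and $T_4^2=-1$.

Keep the same names for strict transforms. Let $D$ be the union of the following disjoint T-chains.

| $K^2$ | Chain | Continued fraction | Log discrepancies |
|---|---|---|---|
| 1 | $J,F,S_1,A_1,A_0$ | $[2,7,2,2,3]=81/44$ | $\frac19(5,1,2,3,4)$ |
| | $A_4,A_3,S_3$ | $[3,2,3]=12/5$ | $\frac12(1,1,1)$ |
| | $G,S_2,B_4$ | $[6,2,2]=16/3$ | $\frac14(1,2,3)$ |
| 2 | $J,F,S_2,B_4,B_3$ | $[2,7,2,2,3]=81/44$ | $\frac19(5,1,2,3,4)$ |
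| | $A_4,A_3,S_3,B_1,B_2$ | $[2,2,6,2,4]=100/69$ | $\frac1{10}(7,4,1,2,3)$ |
| | $S_1$ | $[4]$ | $\frac12$ |
| | $G,T_1,T_2,T_3$ | $[7,2,2,2]=25/4$ | $\frac15(1,2,3,4)$ |
| 4 | $A_0,A_1,S_1,F,S_3,B_1,B_2,B_3,B_4,S_2,A_2,A_3$ | $[2,3,3,5,6,2,3,2,2,3,3,3]=\frac{227^2}{227\cdot140-1}$ | $\frac1{227}(140,53,19,4,1,2,3,7,11,15,34,87)$ |
| | $G,T_1,T_2,T_3$ | $[7,2,2,2]=25/4$ | $\frac15(1,2,3,4)$ |

The log discrepancies $\alpha_i$ are defined by $\mu^*K_X=K_M+\Delta$ with $\Delta=\sum(1-\alpha_i)D_i$. They can be checked from the equations $b_i\alpha_i=\alpha_{i-1}+\alpha_{i+1}$, with $\alpha_0=\alpha_{l+1}=1$.

All the chains have $d=1$, except $[3,2,3]$, which has $d=3$. By (LN1), the three values of $K_X^2$ are
$$-8+(5+1+3)=1,\qquad -13+(5+5+1+4)=2,\qquad -12+(12+4)=4 .$$

Put $\mathcal C=\phi(D)$, and let $\mathcal C_M$ be its reduced total transform. Both are simple normal crossing divisors.

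The components of $\mathcal C_M-D$ are $(-1)$-curves that meet $D$ transversally in exactly two points. We call them *bridges*. There is one for each entry of the first table; for $(S_3G)^*$ it is $T_4$.

### 3.3. Vanishing of obstructions

**Lemma 3.1.** $H^2(M,\Theta_M(-\log\mathcal C_M))=0$ and $H^2(X,\Theta_X)=0$.

*Proof.* We follow [LN, Lemmas 6.4 and 6.5]. Vanishing of $H^2(\Theta(-\log\cdot))$ passes to a smaller divisor, because the quotient sheaf is supported on curves. It also persists when a $(-1)$-curve is added with normal crossings, because $H^1(\mathbb P^1,\mathcal O(-1))=0$.

Since $\phi$ blows up only nodes, $\Theta_M(-\log\mathcal C_M)=\phi^*\Theta_Z(-\log\mathcal C)$.

Choose a divisor $N$ consisting of four components of each $\mathrm I_5$ fibre, including all those in $\mathcal C$. By the above remarks and (LN1), it suffices to prove
$$H^2\big(Z,\Theta_Z(-\log(F+G+N))\big)=0 .$$
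The dual space consists of the global sections of
$$\Omega^1_Z(\log(F+G+N))(-F-J+J')\subset\Omega_Z^1(\log(G+N))(J') .$$
Such a section gives a section of the vector bundle $\Omega_Y^1(\log(\bar G+N))$ away from two points, hence on all of $Y$.

Its residues are constants. They give a linear relation in $H^1(Y,\Omega_Y^1)$ among the classes of $\bar G$ and the components of $N$. The intersection matrix of $N$ has determinant $25\ne0$ in $k$, so the residues along $N$ vanish. Intersecting with $S_1$ shows that the residue along $\bar G$ vanishes too. The form is therefore regular, and it is zero because $Y$ is rational. ∎

### 3.4. Ampleness

**Lemma 3.2.** $K_X$ is ample.

*Proof.* The divisor $F+G$ is smooth and $K_Z+\frac12(F+G)\equiv0$. Hence $K_M+\frac12(F+G)\equiv\Xi$, where $\Xi$ is $\phi$-exceptional and has positive coefficient on every $\phi$-exceptional curve.

The coefficients of $F$ and $G$ in $\Delta$ exceed $\frac12$. So
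$$\mu^*K_X\equiv\Xi+\Delta-\tfrac12(F+G)$$
is effective with support exactly $\mathcal C_M$.

On a bridge joining curves of log discrepancies $\alpha$ and $\beta$, this divisor has degree $1-\alpha-\beta$. In the three cases the largest values of $\alpha+\beta$ are $\frac{17}{18}$, $\frac9{10}$ and $\frac45+\frac1{227}$. So the degree is positive on every bridge.

By the Nakai–Moishezon criterion, it remains to show that every curve on $Z$ meets $\mathcal C$. For components of fibres this is immediate from the second table and the incidences of the $S_i$.

For $K^2=1,2$, the divisor $\mathcal C$ contains the whole fibre $F\cup J$, so it meets every horizontal curve. For $K^2=4$, we have on $Y$
$$2\bar F\equiv5S_1-5S_3+2A_0+4A_1+A_2-2A_3-B_1+3B_2+2B_3+B_4 .$$
This is checked by intersecting with $S_1$ and all the $A_i,B_i$, which span $\mathrm{NS}(Y)_{\mathbb Q}$. Every curve on the right belongs to $\mathcal C$ and misses the nodes of $\bar F$ and $\bar G$. So again every horizontal curve meets $\mathcal C$. ∎

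### 3.5. Lifting and the fundamental group

By Lemma 3.1 the pair $(M,\mathcal C_M)$ lifts formally to $\Lambda$. Since $H^2(\mathcal O_M)=0$, every line bundle lifts, so the formal lift is algebraizable and projective. A complex model $M_{\mathbb C}$ of the generic fibre is rational by Castelnuovo's criterion. It contains the same configuration of curves.

**Lemma 3.3.** $M_{\mathbb C}\setminus D_{\mathbb C}$ is simply connected.

*Proof.* We use the meridian argument of [LP]. By van Kampen's theorem, the fundamental group is normally generated by the images of the local groups of the chains. Each local group is cyclic of order $dn^2$ and is generated by the meridian of either end curve. A bridge makes the meridians of the two curves it joins conjugate, up to inversion.

In each case a bridge joins $G$ to the first chain in the table, and the orders of these two local groups are coprime. So the meridian of $G$ is trivial, which kills the local group of its chain.

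- For $K^2=1$, the bridge $S_3G$ then kills the second local group, and $A_0A_4$ kills the first.
- For $K^2=2$, the bridges $S_1G$, $S_1B_2$ and $B_2B_3$ kill the third, second and first local groups in turn.
- For $K^2=4$, the bridge $S_1G$ kills the meridian of $S_1$. If $\gamma$ is the meridian of $A_0$, those of $A_1$ and $S_1$ are $\gamma^2$ and $\gamma^5$. Since $\gamma^{227^2}=1$, we get $\gamma=1$. ∎

It remains to extend the chains as required in (LN2). By Lemma 3.3 and duality, the map $H^2(M_{\mathbb C},\mathbb Z)\to H^2(D_{\mathbb C},\mathbb Z)$ is surjective. By specialization, $M$ therefore has a line bundle of degree $1$ on any chosen end curve and degree $0$ on the other components of $D$. This bundle lifts to $M_\Lambda$.

Over an affine neighbourhood of the singular point in $X$, the bundle is globally generated and has no $H^1$ [Li, Theorem 12.1]. Its sections therefore lift to a neighbourhood over $\Lambda$. The zero divisor of a general section, after shrinking the neighbourhood, is the required relative Cartier divisor.

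All the hypotheses of (LN2) now hold, and Theorem 2 follows. ∎

**Remark.** These configurations also replace two examples in the arXiv version of [LN] that degenerate in small characteristic. In its Example 7.8, the line $2x-y-z=0$ passes through all three nodes $(1:\omega^i:\omega^i)$ when $p=2$. In its Example 7.5, the line $x+y+2z=0$ is an inflectional tangent of $\Phi_{-4}$ when $p=3$. The proof above uses neither example in those characteristics.
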